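\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\M}{\overline{M}_H}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title[Yoshioka's contraction and normality theorems]
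{A short proof of Yoshioka's contraction and normality theorems
on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective rational surface over $\C$, polarized by an
ample divisor $H$ with $(K_X,H)<0$. A semi-stable sheaf of degree $0$ has a
universal extension by copies of $\cO_X$. Maruyama \cite{Ma} used it to map
one moduli space of sheaves to another, and found the Uhlenbeck
compactification as the image. On an arbitrary surface, a contraction of this
kind was obtained by Li \cite{Li} from a determinant line bundle.

Yoshioka \cite{Y} extended Maruyama's construction from $\cO_X$ to any
$\mu$-stable exceptional bundle $E_0$. His main result has two parts. First,
there is a contraction $\phi_\gamma$, which is an immersion on the locus of
$\mu$-stable bundles and depends only on the double dual and the pinch points
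of the graded sheaf \cite[Thm.~3.8]{Y}. Secondly, for general $H$ the image
is a normal Brill--Noether locus with a stratification of Uhlenbeck type
\cite[Thm.~4.5]{Y}. In this note we give a shorter proof of both parts under
the same hypotheses (Theorems \ref{thm:contract} and \ref{thm:normal}).

The only earlier proof known to us is that of \cite{Y}. Ours differs from it
in three places.
\begin{enumerate}
\item We compute the transform only on $\mu$-stable bundles and on points.
One additive integer shows that the results are stable. The semi-stability of
all other transforms, the fibres of $\phi_\gamma$ and the classification of
stable sheaves then follow from exactness.
\item The estimates needed for normality come from one tangent space
computation (Lemma \ref{lem:tangent}). It replaces the dimension formula for
stacks of extensions, the stratification by double duals and the obstruction
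theory of pairs.
\item We determine the image by reversing a destabilizing extension
(Lemma \ref{lem:swap}). Neither the existence nor the density of $\mu$-stable
bundles is needed.
\end{enumerate}

From \cite{Y} we keep the kernel $\cE$, Lemma \ref{lem:ev}, and the plan of
applying Serre's criterion to a determinantal locus. The smoothness test in
Proposition \ref{prop:normal} is a variant of \cite[Lem.~4.3]{Y}. No
statement of \cite{Y} is used without proof. The transform is a mutation in
the sense of \cite{Bo}, and our use of it is modelled on the perpendicular
categories of Geigle and Lenzing \cite{GL}. The view of $\mu$-stable bundles
and shifted points as simple objects comes from Huybrechts \cite{Hu}; see
Tajakka \cite{T} for its relation to the Uhlenbeck compactification. The
descent in Lemma \ref{lem:swap} is in the spirit of Langton \cite{La}.

\section{Preliminaries}

\subsection{Twisted stability}
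We fix a vector bundle $E_0$ of rank $r_0$ with $\RHom(E_0,E_0)=\C$, and
assume that it is $\mu$-stable. (This is the sense in which the stability of
$E_0$ is used in \cite{Y}; see the proof of Lemma 3.4 there.) We write
\[
\gamma(E)=(\rk E,c_1(E),\chi(E)),\quad \gamma_0=\gamma(E_0),\quad
\omega=\gamma(\C_x),\quad \deg_{E_0}E=(c_1(E_0^\vee\otimes E),H).
\]
The Euler form satisfies $\chi(\gamma_0,\gamma_0)=1$,
$\chi(\gamma_0,\omega)=\chi(\omega,\gamma_0)=r_0$ and
$\chi(\omega,\omega)=0$.

Let $\cC$ be the category of torsion free $\mu$-semi-stable sheaves with
$\deg_{E_0}=0$, including the zero sheaf. It is closed under extensions, and
under passing to subsheaves and torsion free quotients with $\deg_{E_0}=0$.
Serre duality and $(K_X,H)<0$ give
\begin{equation}\label{eq:ext2}
\Ext^2(E,F)=\Hom(F,E(K_X))^\vee=0\qquad(E,F\in\cC).
\end{equation}

One defines $E_0$-twisted (semi-)stability like Gieseker (semi-)stability,
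using the polynomial $\chi(E_0,F(kH))/\rk F$. Twisted semi-stable sheaves are
$\mu$-semi-stable. By Riemann--Roch, a non-zero $F\in\cC$ with
$\chi(E_0,F)=0$ is twisted stable if and only if $\chi(E_0,F'')>0$ for every
exact sequence
\begin{equation}\label{eq:test}
0\to F'\to F\to F''\to0,\qquad F',F''\in\cC\setminus\{0\}.
\end{equation}

Let $\M(\gamma)$ and $\M^{E_0}(\gamma)$ be the projective coarse moduli
schemes of semi-stable and of twisted semi-stable sheaves of class $\gamma$
(\cite[Ch.~4]{HL}, \cite{MW}). Their points are $S$-equivalence classes,
which we represent by poly-stable sheaves. The tangent space at a stable
sheaf $F$ is $\Ext^1(F,F)$. For $\gamma=0$ the moduli space is a point. The
open subscheme of $\M(\gamma)$ formed by the $\mu$-stable bundles is denoted
by $M_H(\gamma)^{\mu\text{-}s,loc}$.

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:ev}
Let $V$ be a $\mu$-stable bundle and $E$ a torsion free $\mu$-semi-stable
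sheaf of the same slope. If $s_1,\dots,s_k\in\Hom(V,E)$ are linearly
independent, then $V^{\oplus k}\to E$ is injective with torsion free
cokernel.
\end{lem}

\begin{proof}
The image of $s_1$ has slope at most $\mu(V)$, so $s_1$ is injective. Its
saturation $V'$ also has slope at most $\mu(V)$, so $V'/V$ has finite length.
Hence $V\subset V'\subset (V')^{\vee\vee}=V$. Thus $E/V$ is torsion free, and
it is zero or $\mu$-semi-stable of the same slope. Since $\Hom(V,V)=\C$, the
maps $s_2,\dots,s_k$ remain independent in $\Hom(V,E/V)$. We conclude by
induction.
\end{proof}

In particular, there are no non-zero maps between non-isomorphic $\mu$-stable
bundles in $\cC$. Applying the lemma to $E_0^\vee$ and $F^\vee$, we also see
that for $F\in\cC$ a basis of $\Hom(F,E_0)$ defines a map
\begin{equation}\label{eq:coev}
f:F\to E_0^{\oplus h}\quad\text{whose cokernel has finite length.}
\end{equation}

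The next lemma is the easy half of \cite[Thm.~6.A.1]{HL}.

\begin{lem}\label{lem:quot}
For a bundle $V$ of rank $\rho$, the scheme $\Quot^l(V)$ of quotients of
length $l$ has dimension at most $(\rho+1)l$.
\end{lem}

\begin{proof}
The completed local ring at a quotient $T$ depends only on the formal
neighbourhood of the support of $T$. So we may replace $(X,V)$ by
$(\mathbb{A}^2,\cO^{\oplus\rho})$. A quotient together with a basis of
$H^0(T)$ is determined by two commuting $l\times l$ matrices and $\rho$
vectors. Fix the Jordan type of the first matrix, and let $c$ be the
dimension of its centralizer. This matrix depends on at most $l+(l^2-c)$
parameters, and the second on $c$ parameters. Now add $\rho l$ for the
vectors and subtract $l^2$ for the basis.
\end{proof}

\section{Construction of the contraction}

\subsection{Constituents}
Let $\cV$ be the set of isomorphism classes of $\mu$-stable bundles in $\cC$
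other than $E_0$. Every $E\in\cC$ has a filtration with $\mu$-stable factors
$E_1,\dots,E_s\in\cC$. By the Jordan--H\"older theorem for $\mu$-stability
\cite[\S1.6]{HL}, the bundle $\bigoplus_iE_i^{\vee\vee}$ does not depend on
the filtration.

\begin{defn}
The \emph{constituents} of $E$ for such a filtration are the bundles
$E_i^{\vee\vee}$ which belong to $\cV$, together with the points of
$\bigoplus_iE_i^{\vee\vee}/E_i$ (the pinch points). Both are counted with
multiplicity. We denote their total number by $\nu(E)$.
\end{defn}

There are $\sum_i\chi(E_i^{\vee\vee})-\chi(E)$ pinch points, so $\nu(E)$ does
not depend on the filtration. We need three properties.
\begin{enumerate}
\item[(a)] $\nu$ is additive on short exact sequences in $\cC$, since
filtrations can be concatenated.
\item[(b)] If $\nu(E)=0$, then $E\cong E_0^{\oplus k}$, since
$\Ext^1(E_0,E_0)=0$.
\item[(c)] Passing to the kernel of a surjection $E\to\C_x$ adds the single
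constituent $x$. Indeed, the induced filtration changes exactly one factor,
by colength one at $x$.
\end{enumerate}

\subsection{The transform and the contraction map}
Let $p_1,p_2:X\times X\to X$ be the projections, and let $\cE$ be the kernel
of the evaluation map $p_1^*E_0^\vee\otimes p_2^*E_0\to\cO_\Delta$. It is
flat over both factors. Consider the exact functor
\[
E\mapsto\wh E:=\mathbf{R}p_{2*}(\cE\otimes p_1^*E)[1]
\]
on $D^b(X)$. The definition of $\cE$ gives a functorial triangle
\begin{equation}\label{eq:triangle}
\RHom(E_0,E)\otimes E_0\longrightarrow E\overset{\iota}{\longrightarrow}
\wh E\longrightarrow\RHom(E_0,E)\otimes E_0[1].
\end{equation}
Since $\RHom(E_0,E_0)=\C$, we have
\begin{equation}\label{eq:perp}
\wh{E_0}=0,\qquad \RHom(E_0,\wh E)=0\quad\text{for all }E.
\end{equation}
If $E$ has class $\gamma$, then $\wh E$ has class
$\wh\gamma:=\gamma-\chi(\gamma_0,\gamma)\gamma_0$.

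\begin{thm}\label{thm:contract}
Let $\gamma$ be a class with $\rk\gamma>0$ and $\deg_{E_0}\gamma=0$.
\begin{enumerate}
\item There is a morphism $\phi_\gamma:\M(\gamma)\to\M^{E_0}(\wh\gamma)$
which takes $E$ to the $S$-equivalence class of
$R^1p_{2*}(\cE\otimes p_1^*E)$.
\item Two sheaves have the same image if and only if they have the same
constituents. In particular, $\bigoplus_iE_i^{\vee\vee}$ and the pinch points
determine $\phi_\gamma(E)$.
\item $\phi_\gamma$ is an immersion on $M_H(\gamma)^{\mu\text{-}s,loc}$.
\end{enumerate}
\end{thm}

We begin with the transform of a single constituent. For $V\in\cV$ we have
$\Hom(E_0,V)=\Ext^2(E_0,V)=0$. Hence \eqref{eq:triangle} shows that $\wh V$
and $\cE_x:=\wh{\C_x}[-1]$ are sheaves in $\cC$, given by exact sequences
\begin{gather}
0\to V\overset{\iota}{\to}\wh V\to\Ext^1(E_0,V)\otimes E_0\to0,
\label{eq:V}\\
0\to\cE_x\to E_0^{\oplus r_0}\to\C_x\to0.\label{eq:x}
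\end{gather}

\begin{lem}\label{lem:stable}
The sheaves $\wh V$ $(V\in\cV)$ and $\cE_x$ $(x\in X)$ are twisted stable and
pairwise non-isomorphic.
\end{lem}

\begin{proof}
Let $F$ be one of them. Then $\RHom(E_0,F)=0$ by \eqref{eq:perp}, and
$\nu(F)=1$ by (a) and (c). So in a sequence \eqref{eq:test}, one of $F',F''$
is $E_0^{\oplus k}$ with $k>0$, by (a) and (b). It is not $F'$, because
$\Hom(E_0,F)=0$. Hence $\chi(E_0,F'')=k>0$, and $F$ is twisted stable.

The sheaf $\cE_x$ fails to be locally free exactly at $x$. The sheaf $\wh V$
is locally free, and $V$ is its only $\mu$-stable factor other than $E_0$.
\end{proof}

\begin{prop}\label{prop:factors}
Let $E\in\cC$ have constituents $V_i$ and $x_j$. Then $\wh E$ is a twisted
semi-stable sheaf, $S$-equivalent to
\begin{equation}\label{eq:poly}
\bigoplus_i\wh{V_i}\oplus\bigoplus_j\cE_{x_j}.
\end{equation}
\end{prop}

\begin{proof}
The triangles $(E_i^{\vee\vee}/E_i)[-1]\to E_i\to E_i^{\vee\vee}$ show that
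$E$ is an iterated extension in $D^b(X)$ of the $V_i$, the $\C_{x_j}[-1]$ and
copies of $E_0$. Therefore $\wh E$ is an iterated extension of the $\wh{V_i}$
and the $\cE_{x_j}$. These are twisted stable sheaves with the same reduced
twisted Hilbert polynomial.
\end{proof}

Since the stable factors of $\wh E$ are unique, the constituents of $E$ do
not depend on the filtration.

\begin{cor}\label{cor:points}
Every point of $\M^{E_0}(\wh\gamma)$ is of the form \eqref{eq:poly}, for a
unique unordered collection of bundles $V_i\in\cV$ and points $x_j\in X$.
\end{cor}

\begin{proof}
Let $F$ be twisted semi-stable of class $\wh\gamma$, so that $\chi(E_0,F)=0$.
A non-zero map $E_0\to F$ would be injective by Lemma \ref{lem:ev}, and would
destabilize $F$. With \eqref{eq:ext2} we get $\RHom(E_0,F)=0$. So
$F\cong\wh F$, and Proposition \ref{prop:factors} applies. Uniqueness follows
from Lemma \ref{lem:stable}.
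\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
Apply the transform to a flat family of sheaves in $\cC$ over a scheme $S$ of
finite type. It commutes with derived restriction to fibres. A bounded
complex on $S\times X$ whose derived restrictions to all closed fibres are
sheaves is an $S$-flat sheaf \cite[Lem.~4.3]{Br}. By Proposition
\ref{prop:factors} we therefore obtain a flat family of twisted semi-stable
sheaves, compatibly with base change. This proves (1). Part (2) follows from
Proposition \ref{prop:factors} and Lemma \ref{lem:stable}.

For (3), put $U=M_H(\gamma)^{\mu\text{-}s,loc}$ and let $V\in U$. A sheaf in
$\cC$ with the same rank and constituents as $V$ is isomorphic to $V$. So by
(2), $V$ is the only point of its fibre. Hence $\phi_\gamma$ maps $U$
injectively and properly to the open complement of
$\phi_\gamma(\M(\gamma)\setminus U)$. To see that this map is a closed
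immersion, it remains to show that the differential
\[
\Ext^1(V,V)\to\Ext^1(\wh V,\wh V),\qquad\xi\mapsto\wh\xi
\]
is injective. As $E_0$ is rigid, we may assume $V\in\cV$. If $\wh\xi=0$, then
$\iota_*\xi=0$ in $\Ext^1(V,\wh V)$, by the naturality of $\iota$. But
$\iota_*$ is injective, by \eqref{eq:V} and $\Hom(V,E_0)=0$.
\end{proof}

\section{The image and its normality}

As in \cite[\S4]{Y}, we now take integers $r,a$ and set
\[
\gamma=r\gamma_0-a\omega,\qquad m=ar_0,\qquad n=m-r,\qquad
\wh\gamma=m\gamma_0-a\omega,
\]
where $rr_0\geq2$ and $n\geq0$. We assume that $H$ is general with respect to
$\wh\gamma$, that is, $H$ lies on no wall. Thus, if $F\in\cC$ has class
$\wh\gamma$, every non-zero subsheaf $F'\in\cC$ of $F$ satisfies
$c_1(F')/\rk F'=c_1(E_0)/r_0$. No prime divides both $r_0$ and $c_1(E_0)$,
because
\[
1=\chi(E_0,E_0)=r_0^2+(r_0-1)c_1(E_0)^2-2r_0c_2(E_0).
\]
Therefore
\begin{equation}\label{eq:general}
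\gamma(F')=r'\gamma_0-a'\omega\quad\text{with integers }r'>0,\ a'\geq0.
\end{equation}
Here $a'\geq0$ because $r'-a'r_0=\chi(E_0,F')\leq\dim\Hom(E_0,F')\leq r'$, by
\eqref{eq:ext2} and Lemma \ref{lem:ev}. The same holds for subsheaves of any
$E\in\cC$ of class $\gamma$, as one sees by taking $F=E\oplus E_0^{\oplus n}$.
On the classes \eqref{eq:general}, both the ordinary and the twisted reduced
Hilbert polynomial are ordered by $-a'/r'$. In particular
$\M^{E_0}(\wh\gamma)=\M(\wh\gamma)$.

\subsection{The Brill--Noether locus}
Write $\M(\wh\gamma)$ in the usual way as a good quotient
$\pi:Q\to\M(\wh\gamma)$ by $GL_N$ \cite[\S4.3]{HL}. Here $k\gg0$, and $Q$
parametrizes the semi-stable quotients $\cO_X(-kH)^{\oplus N}\to F_q$ of class
$\wh\gamma$ which induce an isomorphism $\C^N\cong H^0(F_q(kH))$. The closed
orbits are those of the poly-stable sheaves. We have $\Ext^2(F_q,F_q)=0$ and
$H^i(F_q(kH))=0$ for $i>0$. So $Q$ is smooth of pure dimension
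$d=N^2-\chi(\wh\gamma,\wh\gamma)$, and the Kodaira--Spencer map
$\kappa:T_qQ\to\Ext^1(F_q,F_q)$ is surjective.

A vector $v\in T_qQ$ gives an extension of $F_q$ by itself, of class
$\kappa(v)$. Applying $\Hom(-,G)$ to it, we see that for any coherent sheaf
$G$,
\begin{equation}\label{eq:extend}
g:F_q\to G\text{ extends to first order along }v
\iff g_*\kappa(v)=0\text{ in }\Ext^1(F_q,G),
\end{equation}
and that the extensions then form a torsor under $\Hom(F_q,G)$.

\begin{lem}\label{lem:tangent}
Let $G$ be a coherent sheaf, possibly with torsion, such that
$\deg_{E_0}G=0$. Let $Y(G)$ be the scheme of pairs $(q,g)$ with $q\in Q$ and
$g:F_q\to G$ surjective. Then $g_*\kappa:T_qQ\to\Ext^1(F_q,G)$ is surjective
for every such pair, and
\[
\dim Y(G)\leq d+\chi(\wh\gamma,\gamma(G)).
\]
\end{lem}

\begin{proof}
Since $\ker g\in\cC$, we have $\Ext^2(F_q,\ker g)=0$. This gives the
surjectivity. Also $\Ext^2(F_q,G)=0$, being a quotient of $\Ext^2(F_q,F_q)$.
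By \eqref{eq:extend}, the tangent space of $Y(G)$ at $(q,g)$ has dimension
\[
d-\dim\Ext^1(F_q,G)+\dim\Hom(F_q,G)=d+\chi(F_q,G).\qedhere
\]
\end{proof}

For $q\in Q$, consider the map $f:F_q\to E_0^{\oplus h}$ of \eqref{eq:coev},
where $h=\dim\Hom(F_q,E_0)$. Comparing ranks gives $h\leq m$. Let
$Q_{h,l}\subset Q$ be the set of points with a given $h$ at which $\coker f$
has length $l$. Let $Q'_h\subset Q_{h,1}$ be the subset where $F_q$ is not
locally free at the support of $\coker f$. These sets are constructible, and
only finitely many are non-empty.

\begin{lem}\label{lem:estimate}
We have
\[
\codim_QQ_{h,l}\geq h^2+\bigl((m-h)r_0-1\bigr)l,
\]
and, if $h<m$,
\[
\codim_QQ'_h\geq h^2+(m-h)r_0.
\]
\end{lem}

\begin{proof}
The pairs $(q,f)$ with $q\in Q_{h,l}$ and $f$ given by a basis form a family
of dimension $\dim Q_{h,l}+h^2$. Stratify it so that $\coker f$ is flat. Each
stratum then maps to $\Quot^l(E_0^{\oplus h})$, and the points of the fibre
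over $E_0^{\oplus h}/G$ lie in $Y(G)$. Since $\chi(\wh\gamma,\gamma_0)=0$,
Lemma \ref{lem:tangent} gives $\dim Y(G)\leq d-lmr_0$. With Lemma
\ref{lem:quot} we get
\begin{equation}\label{eq:count}
\dim Q_{h,l}+h^2\leq(hr_0+1)l+(d-lmr_0),
\end{equation}
which is the first inequality.

Now let $h<m$ and $E_0^{\oplus h}/G=\C_x$. Let $Y'\subset Y(G)$ be the locus
where $F_q$ is not locally free at $x$. For $(q,g)\in Y'$ we have
\[
\dim\Hom(F_q,\C_x)\geq mr_0+1>hr_0+1=\dim\Hom(G,\C_x).
\]
So a general $u:F_q\to\C_x$ does not vanish on $\ker g$, and then
$(g,u):F_q\to G\oplus\C_x$ is surjective. Thus the fibres of
$Y(G\oplus\C_x)\to Y(G)$ over $Y'$ have dimension at least $mr_0+1$. As
$G\oplus\C_x$ has class $h\gamma_0$, Lemma \ref{lem:tangent} gives
$\dim Y(G\oplus\C_x)\leq d$. Hence $\dim Y'\leq d-mr_0-1$. So for $Q'_h$ the
bound \eqref{eq:count}, with $l=1$, improves by one.
\end{proof}

We have $\Ext^2(F_q,E_0)=0$ and $\chi(F_q,E_0)=0$. So, locally on $Q$, the
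complex $\RHom(F_q,E_0)$ is represented by a square matrix $\sigma$ of regular
functions, compatibly with base change. If $\sigma$ has size $t$, its minors
of size $t-n+1$ generate a Fitting ideal of the relative $\Ext^1$ sheaf. They
therefore define a $GL_N$-invariant closed subscheme
\[
B_n=\{q\in Q\mid\dim\Hom(F_q,E_0)\geq n\}.
\]
We use the standard theorem on determinantal subschemes of a smooth variety
\cite[Ch.~II, \S4]{ACGH}: every component of $B_n$ has codimension at most
$n^2$, and if all have codimension $n^2$, then $B_n$ is Cohen--Macaulay.

\begin{prop}\label{prop:normal}
$B_n$ is normal.
\end{prop}

\begin{proof}
Since $B_0=Q$, we may assume $n\geq1$. Let $\Sigma\subset B_n$ be the union
of the sets listed below. By Lemma \ref{lem:estimate} and $rr_0\geq2$, each
has codimension at least $n^2+2$ in $Q$.
\begin{itemize}
\item $Q_{n,l}$ with $l\geq2$ has codimension at least $n^2+2(rr_0-1)$.
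\item $Q'_n$ has codimension at least $n^2+rr_0$.
\item $Q_{h,l}$ with $n<h<m$ has codimension at least $(n+1)^2$.
\item On $Q_{m,l}$ the map $f$ is injective, so $l=a$ and the codimension is
at least $m^2-a$. Moreover $m^2-n^2=rr_0a+rn\geq2a+1\geq a+2$.
\end{itemize}

Let $q\in B_n\setminus\Sigma$. Then $h=n$, and $F_q$ is locally free along
the support of $\coker f$, so $\Ext^1(F_q,\coker f)=0$. By this and Lemma
\ref{lem:tangent}, both arrows in
\[
f_*\kappa:\ T_qQ\to\Ext^1(F_q,\im f)\to\Ext^1(F_q,E_0^{\oplus n})
\cong\C^{n^2}
\]
are surjective. After splitting off an invertible block near $q$, we may
assume that $\sigma$ has size $n$ and that $B_n$ is its zero scheme. Thus
$v\in T_qQ$ is tangent to $B_n$ exactly when every map $F_q\to E_0$ extends
along $v$. By \eqref{eq:extend}, $T_qB_n=\ker(f_*\kappa)$, which has dimension
$d-n^2$.

All components of $B_n$ have dimension at least $d-n^2$, while
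$\dim\Sigma\leq d-n^2-2$. It follows that $B_n$ has pure codimension $n^2$
and is smooth outside $\Sigma$. So it is Cohen--Macaulay and regular in
codimension one, and Serre's criterion applies.
\end{proof}

\subsection{Description of the image}

\begin{lem}\label{lem:swap}
For every $E\in\cC$ of class $\gamma$, there is a semi-stable sheaf of class
$\gamma$ with the same constituents.
\end{lem}

\begin{proof}
Suppose that $E$ is not semi-stable. Let $A_1$ be its maximal destabilizing
subsheaf, and put $A_2=E/A_1$. Both lie in $\cC$. By \eqref{eq:general} we can
write $\gamma(A_i)=r_i\gamma_0-a_i\omega$, where
$0\leq a_1/r_1<a/r<a_2/r_2$. Since $ar_0\geq r$, we get $a_2r_0>r_2$, and so
\[
\chi(A_1,A_2)=r_1(r_2-a_2r_0)-a_1r_2r_0<0.
\]
Hence there is a non-split extension in the opposite order,
\[
0\to A_2\to E'\to A_1\to0.
\]
The sheaf $E'\in\cC$ has the same class and constituents as $E$.

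Let $P$ denote the reduced Hilbert polynomial, and let $A\subset E'$ be a
non-zero subsheaf. If $A\cap A_2\neq0$, then $P(A\cap A_2)<P(A_1)$ by the
choice of $A_1$. As $A_1$ is semi-stable, this gives $P(A)<P(A_1)$. If
$A\cap A_2=0$, then $A$ embeds in $A_1$, and its image is a proper subsheaf
because the extension does not split. In both cases
\[
(P(A),\rk A)<(P(A_1),\rk A_1)
\]
in the lexicographic order. So either $E'$ is semi-stable, or this invariant
of the maximal destabilizing subsheaf drops when we replace $E$ by $E'$. It
takes only finitely many values, since $0<r_1<r$ and $0\leq a_1<a$. The
process therefore ends with a semi-stable sheaf.
\end{proof}

\begin{thm}\label{thm:normal}
Under the assumptions of this section, the locus
\[
\M(\wh\gamma;n):=\{F\in\M(\wh\gamma)\mid\dim\Hom(F,E_0)\geq n\},
\]
with its reduced structure, is normal and equals $\phi_\gamma(\M(\gamma))$.
As a set,
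\begin{equation}\label{eq:strata}
\M(\wh\gamma;n)=\coprod_{r_i,a_i,n_i,l}\ \prod_i
S^{n_i}M_H(r_i\gamma_0-a_i\omega)^{\mu\text{-}s,loc}\times S^lX,
\end{equation}
where the pairs $(r_i,a_i)$ are distinct, $a_ir_0\geq r_i>0$,
$l+\sum_in_ia_i=a$ and $\sum_in_ir_i\leq r$.
\end{thm}

\begin{proof}
Since $B_n$ is closed and invariant, it contains the closed orbit of every
fibre of $\pi$ which it meets. Hence $\M(\wh\gamma;n)=\pi(B_n)$. In
characteristic $0$ this closed subscheme is the good quotient of $B_n$.
Invariant rings of normal rings are normal, so it is normal by Proposition
\ref{prop:normal}.

By Corollary \ref{cor:points}, a point of $\M(\wh\gamma)$ is uniquely of the
form $F=\bigoplus_i\wh{V_i}\oplus\bigoplus_{j=1}^l\cE_{x_j}$. As
$V_i\subset F$, we have $\gamma(V_i)=r_i\gamma_0-a_i\omega$ by
\eqref{eq:general}, and $a_ir_0-r_i=\dim\Ext^1(E_0,V_i)\geq0$. Conversely,
every $\mu$-stable bundle of such a class belongs to $\cV$. Since
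\[
\gamma(\wh{V_i})=a_i(r_0\gamma_0-\omega),\qquad
\gamma(\cE_x)=r_0\gamma_0-\omega,
\]
the condition $\gamma(F)=\wh\gamma$ reads $l+\sum_ia_i=a$. We have
$\Hom(V_i,E_0)=0$ and $\cE_x^{\vee\vee}=E_0^{\oplus r_0}$, so \eqref{eq:V}
gives
\[
\dim\Hom(F,E_0)=\sum_i(a_ir_0-r_i)+lr_0=m-\sum_ir_i.
\]
Thus $F\in\M(\wh\gamma;n)$ if and only if $\sum_ir_i\leq r$. Grouping the
$V_i$ by their classes, we obtain \eqref{eq:strata}.

If $F=\phi_\gamma(E)$, then the $V_i$ are constituents of $E$, so
$\sum_ir_i\leq r$. Conversely, suppose that $\sum_ir_i\leq r$. Start from
$\bigoplus_iV_i\oplus E_0^{\oplus(r-\sum_ir_i)}$ and take successive kernels
of surjections onto $\C_{x_1},\dots,\C_{x_l}$. By (c), the result is a sheaf
in $\cC$ of class $\gamma$ with constituents $V_i$ and $x_j$. Lemma
\ref{lem:swap} replaces it by a semi-stable sheaf $E$, and $\phi_\gamma(E)=F$
by Proposition \ref{prop:factors}.
\end{proof}

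\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Bo]{Bo}
A. I. Bondal, \emph{Representations of associative algebras and coherent
sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[Br]{Br}
T. Bridgeland, \emph{Equivalences of triangulated categories and
Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999),
25--34.

\bibitem[GL]{GL}
W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to
representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem[Hu]{Hu}
D. Huybrechts, \emph{Derived and abelian equivalence of K3 surfaces},
J. Algebraic Geom. \textbf{17} (2008), 375--400.

\bibitem[HL]{HL}
D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge University Press, 2010.

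\bibitem[La]{La}
S. G. Langton, \emph{Valuative criteria for families of vector bundles on
algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem[Li]{Li}
J. Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial
invariants}, J. Differential Geom. \textbf{37} (1993), 417--466.

\bibitem[Ma]{Ma}
M. Maruyama, \emph{On a compactification of a moduli space of stable vector
bundles on a rational surface}, in: Algebraic geometry and commutative
algebra, Vol.~I, Kinokuniya, 1988.

\bibitem[MW]{MW}
K. Matsuki and R. Wentworth, \emph{Mumford--Thaddeus principle on the moduli
space of vector bundles on an algebraic surface}, Internat. J. Math.
\textbf{8} (1997), 97--148.

\bibitem[T]{T}
T. Tajakka, \emph{Uhlenbeck compactification as a Bridgeland moduli space},
arXiv:2007.12237.

\bibitem[Y]{Y}
K. Yoshioka, \emph{A note on moduli of vector bundles on rational surfaces},
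arXiv:math/0106042. Statement numbers refer to this version.

\end{thebibliography}

\end{document}
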